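\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\T}{\mathsf T}
\newcommand{\Cl}{\mathsf C}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Lan}{\mathsf{Lan}\,}
\newcommand{\Alg}{\mathsf{Alg}\,}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{When Do Recognisable Languages over Monads\\ Have Syntactic Morphisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
This paper determines the categories in which recognisable languages have
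syntactic morphisms for every monad. Section~\ref{sec:settings} gives the
definitions and Section~\ref{sec:synt} proves the characterisation.
Sections~\ref{sec:finitary} and~\ref{sec:pseudo} find the exact range of the
theorem on finitary algebras and of the pseudovariety theorem.
Section~\ref{sec:trees} gives a recognisable language of infinite trees that
has no syntactic morphism.

\section{Introduction}

Algebraic language theory classifies a language by inspecting its smallest
recogniser. The Syntactic Morphism Theorem of
Boja\'nczyk~\cite[Theorem~3.1]{Boj15} says that, for any monad on sorted sets,
this recogniser exists as soon as the language is recognised by a finitary
algebra, e.g.~by one with finitely many elements. A monad version of
Eilenberg's pseudovariety theorem follows from it. However, ordered, weighted
and data languages need other categories, while trees need other notions of
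finiteness. Our aim is to find out exactly how far these theorems extend. Two
small examples show what can go wrong.

\begin{example}\label{ex:posets}
Over partially ordered sets, consider the monad whose algebras have two
monotone ternary operations $s,t$ subject to the law
\[
 x\le y\le z \qquad\text{implies}\qquad t(x,y,z)\le s(x,y,z).
\]
Take the universe $\{1,2,3\}$, where the only strict inequality is $1<3$. Let
$t(x,y,z)$ be $3$ if $y\in\{2,3\}$ and $z=3$, and $1$ otherwise. Let
$s(x,y,z)$ be $1$ if $x=1$ and $y\in\{1,2\}$, and $3$ otherwise. The inequality
$t\le s$ fails only on the triple $(1,2,3)$. We therefore have an algebra, and
it remains an algebra after adding either $1<2$ or $2<3$. Both extensions
recognise the identity function into the chain $1<2<3$. A syntactic morphism
would factor through both, so its target would satisfy $1\le2\le3$. The law
would then give $3\le1$, which is false in the chain.
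\end{example}

\begin{example}\label{ex:sorts}
This example adapts the running example of~\cite{Boj15}. Let the sorts be
$0,1,2,\ldots$, and count an algebra as finite if each sort is finite. Put
``yes'' and ``no'' in sort $0$, and $1,\ldots,n$ in sort $n>0$. The only
operation takes one element from every positive sort and says whether the
sequence is bounded. Merging each $2i-1$ with $2i$ is a congruence, and so is
merging each $2i$ with $2i+1$. Both keep ``yes'' apart from ``no''. A
congruence containing both collapses every positive sort, and hence it merges
``yes'' with ``no''.
\end{example}

In each example, the pushout of two recognisers is not an algebra. In the first
one, the pushout cannot be mapped back into either recogniser. In the second
one, the elements that it identifies are connected only by zigzags of unbounded
length. We prove that there are no other obstacles, and that wherever one of
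these two is present, some monad exploits it.

The main result is Theorem~\ref{thm:main}. It applies to categories with a
pullback-stable notion of surjection and a chosen class of finite objects, and
gives a necessary and sufficient condition, which does not mention monads, for
all monads to have syntactic morphisms. For finite algebras in a variety, for
modules of finite length, or for orbit-finite nominal sets, the condition is
simply that surjections between non-trivial finite objects have sections.

Three further results accompany it. Theorem~\ref{thm:finitary} extends
Boja\'nczyk's theorem, with its own assumption of a finitary recogniser, from
sorted sets to exactly those many-sorted varieties where it is true.
Theorems~\ref{thm:intersections} and~\ref{thm:polynomial} show that the same two
obstacles govern the pseudovariety theorem, and that no change in the notion of
derivative gets round them. Theorem~\ref{thm:trees} shows that the failure
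occurs for a standard monad, that of infinite ranked trees.

\paragraph*{Earlier work.}
The extensions of~\cite{Boj15} known to us put conditions on the monad. Urbat,
Ad\'amek, Chen and Milius~\cite{UACM17} obtain syntactic algebras and an
Eilenberg theorem over locally finite varieties of (ordered) algebras, given a
unary presentation. Blumensath allows infinitely many sorts for essentially
finitary monads~\cite{Blu21}. He also shows, with a proof due to Boja\'nczyk and
Klin, that regular languages of infinite trees have syntactic
algebras~\cite{Blu20}. Beohar, Cruchten and Struth~\cite{BCS26} give sufficient
conditions in a category with a factorisation system. Over sets, Boja\'nczyk and
Plotkin show that all colourings, recognisable or not, have syntactic morphisms
exactly when the monad is finitary, see~\cite{Boj20}. A footnote in~\cite{Boj15}
also reports a proof by Klin for general categories, under assumptions not
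stated there.

Isolated counterexamples like the two above are easy to find, and so is the
extension to vector spaces. What is new here is the exact boundary, together
with the result on trees. Among the tools, Lemma~\ref{lem:beck} is Beck's
argument on split coequalisers~\cite[VI.7]{Mac98}, and sections and zigzags are
familiar from Par\'e's description of absolute colimits~\cite{Par71}.
Section~\ref{sec:trees} modifies a construction of Boja\'nczyk and
Klin~\cite{BK19}.

\section{Settings, monads and their algebras}
\label{sec:settings}

We follow the notation of~\cite{Boj15}: a monad $\T$ has unit $\eta$, and a
$\T$-algebra $\bA$ has universe $A$ and multiplication $\mul_\bA:\T A\to A$.
Arrows of the underlying category are called \emph{maps}, and the word
\emph{morphism} is kept for $\T$-morphisms. A \emph{section} of a map $g$ is a
map $s$ with $gs=\id$.

\paragraph*{Settings.}
Since we quantify over monads, the monad is not part of a setting. A
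\emph{setting} consists of the following.
\begin{itemize}
\item A locally small category with all small limits and colimits.
\item An orthogonal factorisation system~\cite{AHS90}, whose two classes are
called \emph{surjections} and \emph{embeddings}. We require that surjections
are epimorphisms, embeddings are monomorphisms, and pullbacks of surjections
are surjections. Quotients and subobjects refer to these classes, and each
object must have only a set of them.
\item A class of \emph{finite} objects, closed under binary products,
subobjects and quotients.
\end{itemize}
The \emph{diagonal property} of a factorisation system says that if $ge=mf$,
with $e$ a surjection and $m$ an embedding, then some $d$ satisfies $de=f$ and
$md=g$. It is standard that a product of two surjections is a surjection, that
$g$ is a surjection whenever $gf$ is one, and that a section is an embedding.

A setting is \emph{regular} if every surjection is the coequaliser of its
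kernel pair. Many-sorted varieties of algebras give regular settings, and so do
nominal sets with equivariant functions. Ordered sets and topological spaces,
with the usual surjections, give settings that are not regular.

An object $X$ is \emph{trivial} if the projections $\pi_1,\pi_2:X\times X\to X$
are equal, i.e.~any two parallel maps into $X$ are equal. Subobjects of the
terminal object $1$ are trivial, and the converse holds in a regular setting.
In a variety, trivial means having at most one element on each sort.

\paragraph*{Colourings.}
Except in Section~\ref{sec:all-monads}, \emph{monads are assumed to preserve
surjections}. This is automatic in sorted sets, and it is also assumed
in~\cite{UACM17,BCS26}. An algebra is finite if its universe is. A
\emph{colouring} of $\bA$ is a map $f$ with source $A$. A morphism $h$
\emph{recognises} $f$ if $f=kh$ for some map $k$, and $f$ is
\emph{recognisable} if some surjective morphism with a finite target recognises
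it. A \emph{syntactic morphism} of $f$ is a surjective morphism $\sigma$ that
recognises $f$, such that for every surjective morphism $h$ recognising $f$
there is a morphism $k$ with $\sigma=kh$.

Limits of algebras are computed on universes. We also use the following
standard consequences of the diagonal property and of cancelling epimorphisms.

\begin{fact}\label{fact:standard}
Let $\bA$ be an algebra and let $e:A\to E$ be a surjection.
\begin{enumerate}
\item If $m$ is an embedding and $me$ is a morphism from $\bA$, then $E$ has a
multiplication which makes $e$ and $m$ morphisms.
\item If $\mu\circ\T e=e\circ\mul_\bA$, then $\mu$ makes $E$ an algebra.
\item If $e$ and $ke$ are morphisms, then so is $k$.
\end{enumerate}
When $e$ has a section, this holds even if $\T$ does not preserve surjections.
\end{fact}

\paragraph*{Relations.}
Write $\Rel(X,Y)$ for the set of subobjects of $X\times Y$, which we call
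relations. A map is identified with its graph, and $r^\circ$ is the converse of
$r$. Relations are composed, in the same order as maps, by taking a pullback
and then an image. Because surjections are stable under pullback, composition
is associative and monotone, and the following rules hold~\cite{Kel91}. The
kernel pair of a map $h$ is the relation $\ker h=h^\circ h$, which is an
equivalence relation. If $h$ is a surjection, then $hh^\circ=\id$. A relation
with projections $x,y$ equals $yx^\circ$. Note that a surjection has the full
relation as its kernel exactly when its target is trivial.

Graphs and kernels of morphisms are subalgebras. By
Fact~\ref{fact:standard}, the relations which are subalgebras are closed under
converse and composition.

\section{Syntactic morphisms}
\label{sec:synt}

A \emph{family} is a nonempty indexed set $Q$ of surjections $q:A\to A_q$ with
a common source. We write $p:A\to P$ for its pushout, and $\ell_q:A_q\to P$ for
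the \emph{legs}, which satisfy $p=\ell_q q$. All these maps are surjections,
and a map factors through $p$ exactly when it factors through every $q\in Q$.
A \emph{zigzag} is a relation
\[
 (\ker q_1)\cdots(\ker q_n)\qquad\text{with $n\ge1$ and $q_1,\ldots,q_n\in Q$},
\]
where repetitions are allowed. Every zigzag is contained in $\ker p$.
\begin{itemize}
\item \textbf{Splitting.} The family \emph{splits} if some leg has a section,
or $P$ is a subobject of $1$.
\item \textbf{Bounded zigzags.} The family has \emph{bounded zigzags} if
$\ker p$ is a zigzag, or $P$ is trivial.
\end{itemize}
A family with both properties is called \emph{tame}. Example~\ref{ex:posets}
violates only the first property, and Example~\ref{ex:sorts} only the second.

\begin{theorem}[Syntactic Morphism Theorem for arbitrary settings]
\label{thm:main}
The following conditions on a setting are equivalent.
\begin{enumerate}
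\item For every monad, every recognisable colouring has a syntactic morphism.
\item Every family in which some member has a finite target is tame.
\end{enumerate}
If the setting is regular, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item Every surjection between non-trivial finite objects has a section, and
every family with a finite source has bounded zigzags.
\end{enumerate}
\end{theorem}

We first show how the theorem is used. For many notions of finiteness, only the
sections need to be checked.

\begin{corollary}\label{cor:noetherian}
Consider a regular setting where every equivalence relation is a kernel, as is
the case in varieties and in nominal sets. Suppose that no finite object has an
infinite increasing chain of subobjects. Then recognisable colourings have
syntactic morphisms for every monad if and only if every surjection between
non-trivial finite objects has a section.
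\end{corollary}
\begin{proof}
We show that a family with a finite source has bounded zigzags. By the chain
condition there is a maximal zigzag $\rho$. For any zigzag $\rho'$, the zigzag
$\rho\rho'$ contains both $\rho$ and $\rho'$, so $\rho$ is the greatest one. In
particular it contains $\rho\rho$ and $\rho^\circ$, and hence it is the kernel
of some map. By regularity this map factors through every $q$, and thus through
$p$. Therefore $\ker p=\rho$.
\end{proof}

\begin{example}
The condition holds for finite pointed sets, for finite Boolean algebras, and
for finite-dimensional vector or affine spaces over any field. For modules of
finite length over a ring, it holds exactly when all of them are semisimple. It
also holds for finite implicative semilattices. Indeed, a surjection has the
same kernel as the idempotent endomorphism $x\mapsto(a\to x)$, where $a$ is the
least element that it sends to the top.
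\end{example}

\begin{example}
The condition fails for finite abelian groups, because of
$\mathbb Z_4\to\mathbb Z_2$. It fails for finite join-semilattices: take the
subsets of $\{1,2,3\}$ and identify those of size at least two. It fails for
orbit-finite nominal sets, because of the map from ordered to unordered pairs
of distinct atoms. In each case some monad has a recognisable colouring without
a syntactic morphism, although particular monads may behave well.
\end{example}

We turn to the proof. The implication $2\Rightarrow3$ is immediate. In a
regular setting, a surjection $g$ between finite objects is each of the two
legs for the family formed by the projections of the finite object $\ker g$.
Section~\ref{sec:sufficiency} proves $2\Rightarrow1$ and $3\Rightarrow1$, and
Section~\ref{sec:necessity} proves $1\Rightarrow2$.

\subsection{From tame families to syntactic morphisms}
\label{sec:sufficiency}

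\begin{lemma}\label{lem:beck}
Let $\bB$ be an algebra and let $\ell:B\to P$ have a section. If $\ker\ell$ is
a subalgebra of $\bB\times\bB$, then $P$ has a multiplication which makes
$\ell$ a morphism.
\end{lemma}
\begin{proof}
Let $s$ be the section. The map $\langle\id,s\ell\rangle$ restricts to a map
$j:B\to\ker\ell$. Following $\T j$ by the multiplication of $\ker\ell$ gives a
map $\T B\to\ker\ell$ with coordinates $\mul_\bB$ and
$\mul_\bB\circ\T(s\ell)$. Therefore
\[
 \ell\circ\mul_\bB=(\ell\circ\mul_\bB\circ\T s)\circ\T\ell,
\]
and Fact~\ref{fact:standard} applies.
\end{proof}

\begin{lemma}\label{lem:pushout}
If a tame family consists of morphisms from an algebra $\bA$, then $P$ has a
multiplication which makes $p$ and all legs morphisms.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:standard} it is enough to deal with $p$. If $P$ is a
subobject of $1$, then it is the image of the morphism from $\bA$ to the
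terminal algebra. Otherwise some leg $\ell_q$ has a section. The relation
$\ker p$ is a zigzag or is full, so it is a subalgebra. Hence so is
\[
 q\,(\ker p)\,q^\circ=qq^\circ\ell_q^\circ\ell_q\,qq^\circ=\ker\ell_q .
\]
Lemma~\ref{lem:beck} makes $\ell_q$, and therefore $p$, a morphism.
\end{proof}

This proves $2\Rightarrow1$. Given a recognisable colouring, take the family of
all surjective morphisms that recognise it, up to isomorphism. Its pushout is
the syntactic morphism. Condition~3 implies that families with a finite source
are tame, so $3\Rightarrow1$ follows from the next lemma.

\begin{lemma}\label{lem:finite-source}
Suppose that every family with a finite source is tame. Then every recognisable
colouring has a surjective recognising morphism $h$ with a finite target, which
factors through all other such morphisms. If the setting is regular, then $h$
is the syntactic morphism.
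\end{lemma}
\begin{proof}
Write the colouring as $f=f_Bh$, with $h:\bA\to\bB$ surjective and $\bB$
finite. Apply Lemma~\ref{lem:pushout} to the family of all surjective morphisms
from $\bB$ that recognise $f_B$, and compose $h$ with the pushout. After this
change,
\begin{equation}\label{eq:reduced}
 \text{every surjective morphism recognising $f_B$ is an isomorphism.}
\end{equation}
Let $g:\bA\to\bD$ be a surjective morphism with $f=f_Dg$.

Suppose that $\bD$ is finite. Let $\bE\subseteq\bB\times\bD$ be the image of
$\langle h,g\rangle$. It is finite, its projections $e_1,e_2$ are surjective,
and $f_Be_1=f_De_2$. The legs $\ell_1,\ell_2$ of the family $\{e_1,e_2\}$ are
morphisms by Lemma~\ref{lem:pushout}, and $\ell_1$ recognises $f_B$.
By~\eqref{eq:reduced} we get $h=\ell_1^{-1}\ell_2\,g$.

Suppose now that the setting is regular and $\bD$ is arbitrary. Let
$\bE\subseteq\bB\times\bB$ be the image of $\ker g$ under $h\times h$. It is
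finite and contains the diagonal, so its projections $e_1,e_2$ have a common
section. Hence the legs $\ell_1,\ell_2$ are equal. Since $f_Be_1=f_Be_2$, the
leg $\ell_1$ is again an isomorphism, and therefore $e_1=e_2$. This says that
$\ker g\subseteq\ker h$, so $h$ factors through $g$ by regularity.
\end{proof}

\subsection{A monad for a family that is not tame}
\label{sec:necessity}

We prove more than $1\Rightarrow2$, with a view to Section~\ref{sec:pseudo}.

\begin{lemma}\label{lem:counter}
Let $Q$ be a family with source $A$ that is not tame, and let $v:\Sigma\to A$
be any map. There are a monad $\T$, a colouring $f:\T\Sigma\to P$ and classes
of $\T$-algebras $\mathbb A_q$, for $q\in Q$, such that:
\begin{enumerate}
\item each $\mathbb A_q$ is closed under products, subalgebras and morphic
images;
\item for each $q$, the colouring $f$ is recognised by a surjective morphism
onto an algebra in $\mathbb A_q$ with universe $A_q$;
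\item no morphism into an algebra in $\bigcap_q\mathbb A_q$ recognises $f$.
\end{enumerate}
\end{lemma}

If some $A_q$ is finite, then $f$ is recognisable. It has no syntactic
morphism, since the target of one would belong to every $\mathbb A_q$. The lemma
thus completes the proof of Theorem~\ref{thm:main}.

The difficulty is that an abstract category offers no elements on which to
define operations like those in the introduction. The only operations that are
always at hand are the two projections. We therefore use operations which
choose between the projections according to a parameter. The parameter will be
a relation, because relations, unlike maps, lift along every surjection.

\paragraph*{Models.}
Fix an object $A$ and a functor $G$ from the category to sets. A \emph{model}
is an object $X$ together with maps
\[
 c_X:A\to X\qquad\text{and}\qquad t^X_\gamma:X\times X\to X
 \quad\text{for }\gamma\in GX .
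\]
A \emph{homomorphism} is a map $h:X\to Y$ between models such that
\[
 h\,c_X=c_Y\qquad\text{and}\qquad
 h\,t^X_\gamma=t^Y_{Gh(\gamma)}(h\times h)\quad\text{for all }\gamma\in GX .
\]
A \emph{submodel} is given by an embedding which is a homomorphism.

\begin{lemma}\label{lem:models}
Let $\mathcal M$ be a set of models, and let $\K$ consist of the submodels of
products of members of $\mathcal M$. The forgetful functor on $\K$ has a left
adjoint. Let $\T$ be the induced monad, so that members of $\K$ are
$\T$-algebras and homomorphisms between them are morphisms.
\begin{enumerate}
\item Every $\T$-algebra can be made a model so that all morphisms are
homomorphisms, and members of $\K$ get their original structure.
\item If $G$ takes surjections to surjective functions, then $\T$ preserves
surjections.
\end{enumerate}
\end{lemma}
\begin{proof}
Limits of models are computed in the underlying category: if $\lambda_j$ are
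the limit projections, then the $j$-th coordinate of $t_\gamma$ is
$t_{G\lambda_j(\gamma)}(\lambda_j\times\lambda_j)$. In particular,
intersections and inverse images of submodels are submodels, and so are
equalisers of homomorphisms.

Given an object $X$, take the product with one factor $M$ for each
$M\in\mathcal M$ and each map $X\to M$. Let $\T X$ be the least submodel through
which the canonical map from $X$ factors, and let $\eta_X:X\to\T X$ be the
resulting map. Consider a map $u:X\to N$, where $N$ is a submodel of
$\prod_jM_j$ with $M_j\in\mathcal M$. The coordinates of $u$ select projections,
which give a homomorphism $\T X\to\prod_jM_j$ extending $u$. By minimality, the
inverse image of $N$ is all of $\T X$. The extension is unique, by minimality
applied to an equaliser. This gives the left adjoint.

For item~1, given a $\T$-algebra $\bD$, define
\[
 c_D=\mul_\bD\circ c_{\T D},\qquad
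 t^D_\gamma=\mul_\bD\circ t^{\T D}_{G\eta_D(\gamma)}\circ(\eta_D\times\eta_D).
\]
A morphism $h$ preserves this structure, because $\T h$ is a homomorphism and
$\eta$ is natural. For a member of $\K$, multiplication is a homomorphism and a
left inverse of $\eta$, so the formulas return the original structure.

For item~2, we first show that the image of a homomorphism $h:X\to Y$ is a
submodel. Factor $h$ into a surjection $e:X\to S$ and an embedding $m$. Every
$\delta\in GS$ is of the form $Ge(\gamma)$, and
\[
 t^Y_{Gm(\delta)}(m\times m)(e\times e)=m\,e\,t^X_\gamma .
\]
As $e\times e$ is a surjection, the diagonal property supplies $t^S_\delta$.
We put $c_S=e\,c_X$. Now let $u:X\to Y$ be any surjection. Since
$\eta_Yu=\T u\circ\eta_X$, the diagonal property shows that $\eta_Y$ factors
through the image of $\T u$. This image is a submodel, so it is all of $\T Y$.
\end{proof}

\paragraph*{Choosing the functor.}
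Say that a set is \emph{saturated} under a function if it is a union of fibres
of that function.

\begin{lemma}\label{lem:functor}
Suppose that $Q$ is not tame and $P$ is not trivial. There are a functor $G$ to
sets, which takes surjections to surjective functions, and a set
$W\subseteq GA$ which is saturated under $Gq$ for every $q\in Q$, but not under
$Gp$.
\end{lemma}
\begin{proof}
For any object $Z$, consider the functor $\Rel(Z,-)$, where a map $h$ acts by
$r\mapsto hr$. If $h$ is a surjection then this function is surjective, since
$r=h(h^\circ r)$.

Suppose that $Q$ does not have bounded zigzags. Let $Z=\ker p$, with
projections $x,y:Z\to A$. Put $G=\Rel(Z,-)$ and
\[
 W=\{r: r\subseteq\rho x\text{ for some zigzag }\rho\}.
\]
If $r\subseteq\rho x$ and $qr'=qr$, then
$r'\subseteq q^\circ qr'=q^\circ qr\subseteq(\ker q)\rho x$. Thus $W$ is
saturated under $Gq$. We have $x\in W$ and $px=py$. However $y\notin W$,
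because $y\subseteq\rho x$ would give
$\ker p=yx^\circ\subseteq\rho xx^\circ=\rho$.

Suppose that $Q$ does not split. Obtain $GX$ from $\Rel(P,X)$ by adding an
element $*$ and identifying with it all graphs of maps $P\to X$. Composition
with a map takes graphs to graphs, so $G$ is a functor, and it still takes
surjections to surjective functions. Put
\[
 W=\{r\in\Rel(P,A): pr=\id\}.
\]
If $r\in W$ then $qr$ is not a graph, since it would be a section of $\ell_q$.
In particular $r$ is not a graph, so $W\subseteq GA-\{*\}$. An element with the
same image as $r$ under $Gq$ must then be a relation $r'$ with $qr'=qr$, and so
$pr'=pr=\id$. Thus $W$ is saturated under $Gq$. Finally, $Gp$ sends both
$p^\circ\in W$ and $*\notin W$ to $*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
If $P$ is not trivial, take $G$ and $W$ from Lemma~\ref{lem:functor}.
Otherwise let $GX=\emptyset$ for all $X$. Make $A$ a model by
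\[
 c_A=\id,\qquad
 t^A_\gamma=\begin{cases}\pi_1&\text{if }\gamma\in W,\\
                         \pi_2&\text{otherwise.}\end{cases}
\]
Make $A_q$ a model by putting $c_{A_q}=q$ and using for $Gq(\gamma)$ the same
projection as for $\gamma$. This is well defined, since $Gq$ is surjective and
$W$ is saturated under it, and it makes $q$ a homomorphism.

Apply Lemma~\ref{lem:models} to the set $\mathcal M$ consisting of $A$ and all
$A_q$. Let $\bar v:\T\Sigma\to A$ be the morphism extending $v$, and put
$f=p\bar v$. We have $\bar v\,c_{\T\Sigma}=\id$, so $\bar v$ is surjective. Let
$\mathbb A_q$ consist of the algebras $\bD$ for which $c_D$ factors through
$q$. Item~1 is clear for products and images, and follows from the diagonal
property for subalgebras. Item~2 is witnessed by $q\bar v$.

For item~3, suppose that $f=kh$, where $h:\T\Sigma\to\bD$ is a morphism and
$\bD$ is in every $\mathbb A_q$. Then $c_D=dp$ for some $d:P\to D$. Moreover
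\[
 k\,c_D=kh\,c_{\T\Sigma}=p\bar v\,c_{\T\Sigma}=p,
\]
and hence $kd=\id$.

Assume that $P$ is not trivial. The map $c_N$ is a homomorphism from the model
$A$ whenever $N\in\mathcal M$, and this property passes to products and
submodels. Therefore $c_{\T\Sigma}$ and $c_D=h\,c_{\T\Sigma}$ are
homomorphisms. Choose $\gamma\in W$ and $\gamma'\notin W$ with the same image
under $Gp$. They have the same image $\delta$ under $Gc_D$, and so
\[
 c_D\,\pi_1=t^D_\delta(c_D\times c_D)=c_D\,\pi_2 .
\]
Applying $k$ gives $p\pi_1=p\pi_2$, which says that $P$ is trivial, a
contradiction.

Assume that $P$ is trivial, in which case $Q$ does not split. Both $d$ and
$\eta_D$ are sections, so $P$ embeds in $\T D$, and hence in a product of
members of $\mathcal M$. If this product has no factors, then $P$ is a
subobject of $1$. Otherwise there is a map from $P$ to some $A_q$, and it is a
section of $\ell_q$ because $P$ is trivial. In both cases $Q$ splits, a
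contradiction.
\end{proof}

\subsection{Monads that do not preserve surjections}
\label{sec:all-monads}

The same method settles the question with no assumption at all on the monad.
We leave aside \emph{constant} colourings, i.e.~those whose kernel is full.

\begin{theorem}\label{thm:all-monads}
The following conditions on a setting are equivalent.
\begin{enumerate}
\item For every monad, preserving surjections or not, every non-constant
recognisable colouring has a syntactic morphism.
\item Every family in which some member has a finite target has bounded
zigzags, and every surjection whose target has a non-trivial finite quotient
has a section.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~2, and consider the family of surjective morphisms that recognise a
non-constant recognisable colouring. The target $P$ of its pushout is finite
and non-trivial, so the family is tame. The proof of Lemma~\ref{lem:pushout}
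applies Fact~\ref{fact:standard} only to surjections whose target is $P$, or
some $A_q$, or a composed relation that projects onto $A$ or $A_q$. All these
targets have $P$ as a quotient. The surjections therefore have sections, and
the proof remains valid.

Assume~1. Zigzags are bounded by Lemma~\ref{lem:counter}, whose colouring is
non-constant when $P$ is not trivial. Suppose that a surjection $g:A\to D$ has
no section, and let $e:D\to C$ be a surjection onto a non-trivial finite
object. Let $GX$ be the set of maps $D\to X$. Make $A,D,C$ models with
$c_A=\id$, $c_D=g$ and $c_C=eg$, where all operations are $\pi_1$ except for
$t^D_{\id}=\pi_2$. Then $g$ and $eg$ are homomorphisms. They are thus morphisms
for the monad that Lemma~\ref{lem:models} builds from these three models, and
both recognise the colouring $eg$. Its syntactic morphism has the form
$k_1eg=k_2g$, for morphisms $k_1,k_2$ into some $\mathbf S$. Here $k_2=k_1e$,
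and $k_1$ has a left inverse. We get
\[
 k_1e\,\pi_2=k_2\,t^D_{\id}=t^S_{k_2}(k_2\times k_2)
 =k_1\,t^C_e(e\times e)=k_1e\,\pi_1 .
\]
Hence $C$ is trivial, a contradiction.
\end{proof}

\section{Finitary algebras}
\label{sec:finitary}

The theorem in~\cite{Boj15} also allows infinite recognisers, provided that
they are finitary. This section finds the exact range of that statement among
varieties.

Let $\V$ be a variety of algebras with finitary operations and any set of
sorts. Write $FX$ for its free object over a sorted set $X$. A $\T$-algebra
$\bB$ is \emph{finitary} if every element of $\T B$ has the form $\T v(u)$,
where $X$ has finitely many elements, $v:FX\to B$ and $u\in\T FX$. A monad is
finitary if it preserves filtered colimits. A surjection $g:B\to C$ is
\emph{locally split} if for every finite subset $C_0\subseteq C$ there is a map
$s:C\to B$ of $\V$ such that $gs$ is the identity on $C_0$.

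\begin{theorem}\label{thm:finitary}
Let $\V$ be a many-sorted variety.
\begin{enumerate}
\item The statement ``every colouring recognised by a morphism onto a finitary
algebra has a syntactic morphism'' holds for all monads on $\V$ if and only if
every surjection onto a non-trivial object is locally split.
\item The statement ``every colouring has a syntactic morphism'' holds for all
finitary monads on $\V$ if and only if every non-trivial finitely presented
object is projective with respect to surjections.
\end{enumerate}
\end{theorem}

When $\V$ has no operations, item~1 gives the theorem of~\cite{Boj15}, whose
proof likewise takes the recognising morphism to be surjective.

\begin{example}
Boolean algebras satisfy the condition in item~1, because a finite subalgebra
of a non-trivial Boolean algebra is both projective and a retract. Modules over
a ring satisfy the condition in item~1 exactly when the ring is semisimple, and
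the one in item~2 exactly when it is von Neumann regular.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
\textbf{Right-to-left implications.}
Let $f=f_Bh$, with $h:\bA\to\bB$ surjective and $\bB$ finitary. In item~2 we
may take $h=\id$. Indeed, every object is the directed union of its finitely
generated subobjects, so all algebras of a finitary monad are finitary.

For finite $X$, each $u\in\T FX$ defines an operation
$\sem u(v)=\mul(\T v(u))$ on valuations $v$ of $X$ in an algebra. These
operations include those of $\V$, and morphisms preserve them. Call an
equivalence relation \emph{compatible} if it is a congruence for all of them.
As the arities are finite, the equivalence generated by any set of compatible
relations is compatible. Hence $\ker f_B$ contains a greatest compatible
relation $\sim$. Let $p:B\to P$ be its quotient map in $\V$.

If a morphism $g$ recognises $f$, then the equivalence generated by $\ker g$ and
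$\ker h$ induces a compatible relation on $B$ inside $\ker f_B$. Thus
$\ker g\subseteq\ker(ph)$. Consequently $ph$ is the syntactic morphism, provided
that $p$ is a morphism. This is so if $P$ is trivial, because $P$ is then the
image of $\bB$ in the terminal algebra.

Assume that $P$ is not trivial. By Fact~\ref{fact:standard} it suffices to show
that $\T p(w)=\T p(w')$ implies $\mul_\bB(w)\sim\mul_\bB(w')$. Write
$w=\T v(u)$ and $w'=\T v(u')$ with a common $v:FX\to B$ and $X$ finite. We will
find $v':FX\to B$ such that
\begin{equation}\label{eq:valuation}
 pv'=pv\qquad\text{and}\qquad \T v'(u)=\T v'(u').
\end{equation}
This is enough, since then
$\sem u(v)\sim\sem u(v')=\sem{u'}(v')\sim\sem{u'}(v)$.

For item~1, choose $s:P\to B$ such that $ps$ is the identity on $pv(X)$, and
put $v'=spv$. Here $s$ plays the role of the right inverse in~\cite{Boj15}. For
item~2, write $P$ as a filtered colimit of finitely presented objects. Since
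$\T$ preserves this colimit, $pv$ factors as $FX\xrightarrow{r}E\xrightarrow{j}P$
for a stage $E$ with $\T r(u)=\T r(u')$. By moving to a later stage we may
assume that $E$ is non-trivial. Projectivity gives $j=ps$ for some $s:E\to B$,
and $v'=sr$ satisfies~\eqref{eq:valuation}.

\textbf{Left-to-right implications.}
If the condition in item~1 fails, there are a surjection $g:B\to C$ onto a
non-trivial object and a tuple $\bar c=(c_1,\ldots,c_n)$ in $C$ such that no
map $s:C\to B$ satisfies $gs(\bar c)=\bar c$. If the condition in item~2 fails,
the same holds with $C$ finitely presented: let $B$ be free and let $\bar c$
generate $C$. By extending the tuple, assume that $c_1,c_2$ are distinct and of
the same sort.

Let $\K$ consist of the objects $X$ of $\V$ equipped with an additional
$n$-ary operation $t$ such that
\begin{equation}\label{eq:law}
 t(s(\bar c))=s(c_1)\qquad\text{for every map $s:C\to X$ of $\V$.}
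\end{equation}
This class is closed under products and subalgebras. It therefore has a free
object $\T X$ over each $X\in\V$, generated by the image of $X$. It follows
that the monad $\T$ preserves surjections and that all its algebras are
finitary. If $C$ is finitely presented, then $\K$ is closed under filtered
colimits, and $\T$ is finitary. As in Lemma~\ref{lem:models}, every $\T$-algebra
has the operation $\bar x\mapsto\mul(t(\eta(\bar x)))$. This operation
satisfies~\eqref{eq:law}, is preserved by morphisms, and is the original one
on members of $\K$.

On $B$, let $t(\bar b)$ be $b_2$ if $g(\bar b)=\bar c$, and $b_1$ otherwise.
The choice of $\bar c$ ensures~\eqref{eq:law}. The relation $\ker g$ is closed
under $t$, so it is an algebra. Its projections $e_1,e_2$ both recognise the
colouring $ge_1=ge_2$. Suppose that this colouring has a syntactic morphism
$k_1e_1=k_2e_2$. Restricting to the diagonal gives $k_1=k_2$, and therefore
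$k_1=sg$ for some map $s$. Since the colouring is recognised, $s$ is injective.
Choosing $\bar b$ with $g(\bar b)=\bar c$, we get the contradiction
\[
 s(c_2)=k_1(t(\bar b))=t(s(\bar c))=s(c_1).\qedhere
\]
\end{proof}

\section{Pseudovarieties}
\label{sec:pseudo}

An \emph{algebra pseudovariety} is a class of finite algebras closed under
binary products, subalgebras and morphic images. It recognises a colouring if a
surjective morphism onto one of its members does.

One might hope that a better notion of derivative would give an Eilenberg
theorem even where syntactic morphisms are missing. But whatever derivatives
are used, language pseudovarieties are defined by closure properties, and so
they are closed under intersection. An order isomorphism with algebra
pseudovarieties must preserve intersections. The first condition below is
therefore needed for any theorem of this kind.

\begin{theorem}\label{thm:intersections}
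The following conditions on a setting are equivalent.
\begin{enumerate}
\item For every monad $\T$, finite object $\Sigma$ and colouring $f$ of
$\T\Sigma$, the algebra pseudovarieties that recognise $f$ are closed under
intersections of nonempty collections.
\item Every family with a finite source is tame.
\end{enumerate}
In a regular setting, they are equivalent to the conditions of
Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Under condition~2, the target of the morphism from
Lemma~\ref{lem:finite-source} lies in every pseudovariety that recognises $f$.
If condition~2 fails, apply Lemma~\ref{lem:counter} with $v=\id$, and take the
finite members of the classes $\mathbb A_q$. For the last claim, condition~2
above follows from condition~2 of Theorem~\ref{thm:main}, and implies
condition~1 of that theorem by Lemma~\ref{lem:finite-source}.
\end{proof}

\paragraph*{Polynomial derivatives.}
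Over varieties, this necessary condition is also sufficient, and the usual
derivatives work. Let $\V$ be a variety with finitely many sorts, not
necessarily locally finite, where finite means having finitely many elements.
For a monad $\T$ on $\V$, let $\T'$ be the induced monad on sorted sets, which
sends $X$ to the set underlying $\T FX$.

A \emph{language} is a subset of $\T'\Sigma$, for a finite sorted set $\Sigma$.
It is recognised by a morphism if it is a union of its fibres. A
\emph{polynomial derivative} is an inverse image under a unary polynomial,
i.e.~under the function defined by an element of $\T'(\T'\Sigma\sqcup\{x\})$.
A \emph{language pseudovariety} is a class of languages, each recognised by a
finite $\T$-algebra, which is closed under Boolean combinations, inverse images
of morphisms, and polynomial derivatives. Write $\Lan\mathbb A$ for the
languages recognised by members of $\mathbb A$, and $\Alg\mathbb L$ for the
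finite algebras that recognise only languages from $\mathbb L$.

\begin{theorem}[Polynomial Pseudovariety Theorem for varieties]
\label{thm:polynomial}
The following conditions on $\V$ are equivalent.
\begin{enumerate}
\item For every monad on $\V$, the mappings $\mathsf{Lan}$ and $\mathsf{Alg}$
are mutually inverse bijections between algebra and language pseudovarieties.
\item Every surjection between non-trivial finite objects has a section.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~2. When $\V$ has no operations, condition~1 is the Polynomial
Pseudovariety Theorem of~\cite[Section~4.2]{Boj15}. We apply that theorem to
$\T'$.

Every $\T$-algebra is a $\T'$-algebra, and every $\T'$-algebra is an object of
$\V$. A $\T'$-morphism between $\T$-algebras is a map of $\V$, and it is a
$\T$-morphism because the canonical map $\T FA\to\T A$ is surjective. Products
agree for the two monads. A $\T'$-subalgebra $S$ of a $\T$-algebra is a
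$\T$-subalgebra, being the image of $\T FS$. Finally, let $g$ be a surjective
$\T'$-morphism from a finite $\T$-algebra. Its kernel is a $\T'$-subalgebra,
hence a $\T$-subalgebra. Either $g$ has a section and Lemma~\ref{lem:beck}
applies, or its target is trivial and Fact~\ref{fact:standard} applies. In both
cases $g$ is a $\T$-morphism.

So the finite $\T$-algebras form a pseudovariety $\mathbb F$ of $\T'$-algebras.
The algebra pseudovarieties for $\T$ are those for $\T'$ which are contained in
$\mathbb F$, and the language pseudovarieties for $\T$ are those for $\T'$
which are contained in $\Lan\mathbb F$. The correspondence for $\T'$ is
monotone in both directions, so it restricts to them.

Assume that~2 fails for a surjection $g$. The two projections of $A=\ker g$
form a family that is not tame. Apply Lemma~\ref{lem:counter} with $v$ being
the evaluation map $FA\to A$, and let $\mathbb A_1,\mathbb A_2$ consist of the
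finite members of the two classes. The finitely many fibres of $f$ belong to
$\mathbb L=\Lan\mathbb A_1\cap\Lan\mathbb A_2$. If~1 were true, then
$\mathbb L$ would be a language pseudovariety, and each fibre would be
recognised in $\Alg\mathbb L\subseteq\mathbb A_1\cap\mathbb A_2$. The product of
the recognising morphisms, restricted to its image, would recognise $f$. This
contradicts the lemma.
\end{proof}

\section{A monad for infinite trees}
\label{sec:trees}

The monads in the negative results so far were designed to fail. We now show
that the failure also occurs for the monad $\Cl$ of $\omega$-clones
from~\cite{BK19}.

The category is ranked sets, and a ranked set counts as finite if it is finite
on every rank. An element of rank $n$ in $\Cl\Sigma$, called a \emph{term}, is a
possibly infinite tree over $\Sigma$ whose leaves may also be labelled by
\emph{ports} $1,\ldots,n$. Each port occurs at least once, and the root is not
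a port. The multiplication $\fl:\Cl\Cl\Sigma\to\Cl\Sigma$ is substitution. A
\emph{subtree} consists of a node and all its descendants, and it is
\emph{closed} if it has no ports.

\begin{theorem}\label{thm:trees}
There is a language $L$ of infinite binary trees which is recognised by a
finitely generated $\omega$-clone that is finite on every rank, but which has
no syntactic morphism. Moreover, $L$ is recognised by every member of a
decreasing sequence of algebra pseudovarieties, and not by their intersection.
\end{theorem}

The proof modifies the densely antiregular trees of~\cite{BK19}, and keeps
their division of terms into four kinds. The new ingredient is that a
recogniser may forget any finite number of patterns with two $b$'s, but may not
forget all of them.

\paragraph*{The language.}
Let $\Sigma=\{a,b\}$, with both letters of rank two. Call a closed tree
\emph{sparse} if every subtree contains a $b$, and the function
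\[
 (u,u')\ \mapsto\ \mathrm{depth}(u)-\mathrm{depth}(u')
\]
is injective on ordered pairs of distinct nodes labelled by $b$. To get a
sparse tree, list the nodes in breadth-first order as $v_1,v_2,\ldots$, and for
each $i$ put $b$ in one descendant of $v_i$ at depth $2^i$. Subtrees of sparse
trees are sparse. Define $L$ to be the set of closed trees in which every
subtree has a sparse subtree. This set contains the sparse trees and is closed
under subtrees. It is also invariant under \emph{isomorphism}, by which we mean
swapping the children of any set of nodes.

Two distinct nodes labelled by $b$ form a \emph{$k$-close pair} if their depths
differ by at most $k$. We use two properties of sparse trees.
\begin{enumerate}
\item[(S1)] Incomparable nodes have different subtrees. Otherwise a pair of
$b$'s and its copy would give the same difference of depths.
\item[(S2)] For each $k$, some subtree has no $k$-close pair. This is because
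there are finitely many such pairs.
\end{enumerate}

\paragraph*{The recognisers.}
Fix $k$. A term in $\Cl\Sigma$ has exactly one of these kinds:
\begin{enumerate}
\item some closed subtree is outside $L$;
\item there are closed subtrees, and all of them are in $L$;
\item there is no closed subtree, and there is a repeated port or a $k$-close
pair;
\item there is no closed subtree, no repeated port and no $k$-close pair.
\end{enumerate}
Write $s\sim_k s'$ if the two terms have the same rank and the same kind, and
are isomorphic in case the kind is~4. A term of kind~4 and rank $n$ is a finite
binary tree with $n$ leaves, so $\sim_k$ has finite index on every rank.

\begin{lemma}\label{lem:congruence}
For $t\in\Cl\Cl\Sigma$, the $\sim_k$-class of $\fl(t)$ does not change when the
labels of $t$ are replaced by $\sim_k$-equivalent ones.
\end{lemma}
\begin{proof}
All ports are used, so every label of $t$ has a copy in $\fl(t)$. A closed
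subtree of $\fl(t)$ starts inside such a copy. Depending on whether a port of
the copy lies below its root, we get:
\begin{enumerate}
\item[($*$)] a closed subtree of $\fl(t)$ is a closed subtree of some label, or
it contains $\fl(t')$ for some closed subtree $t'$ of $t$.
\end{enumerate}

Suppose first that $t$ is closed. We claim that $\fl(t)\in L$ if and only if no
label has kind~1, and every subtree of $t$ contains either a label of kind~2,
or a subtree $t'$ which has only labels of kind~4 and satisfies $\fl(t')\in L$.

If this condition holds, then by ($*$) every subtree of $\fl(t)$ contains a
tree from $L$, and hence a sparse tree. Conversely, let $\fl(t)\in L$. Clearly
no label has kind~1. Consider a subtree $t_0$ of $t$ without labels of kind~2.
By (S2), $\fl(t_0)$ has a sparse subtree with no $k$-close pair. The labels of
$t_0$ have no closed subtrees, so by ($*$) this sparse tree contains $\fl(t')$
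for some subtree $t'$ of $t_0$. A label of kind~3 in $t'$ would produce a
$k$-close pair or violate (S1). Thus all labels of $t'$ have kind~4, and
$\fl(t')\in L$. This proves the claim. The condition in the claim is unaffected
by passing to equivalent labels, since isomorphic labels give isomorphic
flattenings.

Now let $t$ be arbitrary. A closed tree outside $L$ has a subtree all of whose
subtrees are outside $L$. Hence ($*$) yields the following case analysis.
\begin{itemize}
\item If some label has kind~1, or some closed subtree of $t$ flattens to a
tree outside $L$, then $\fl(t)$ has kind~1.
\item Otherwise, if some label has kind~2 or $t$ has a closed subtree, then
$\fl(t)$ has kind~2.
\item Otherwise, if some label has kind~3, then so does $\fl(t)$. Indeed,
$k$-close pairs persist, and a repeated port in a label duplicates a port
of $t$.
\item Otherwise all labels have kind~4, and their classes determine $\fl(t)$ up
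to isomorphism.
\end{itemize}
By the claim, which case applies depends only on the classes of the labels.
\end{proof}

By Lemma~\ref{lem:congruence} and Fact~\ref{fact:standard}, the quotient
$\bB_k=\Cl\Sigma/{\sim_k}$ is an $\omega$-clone. It is finite on every rank and
generated by $a$ and $b$. It recognises $L$, which is the class of rank~0 and
kind~2.

\paragraph*{The pseudovarieties.}
Call two terms in $\Cl\Sigma$ \emph{twins} if they are finite, have no repeated
ports, differ only in the labels of inner nodes, and each has at least two
$a$'s and two $b$'s. Let $\mathbb A_k$ consist of the finite algebras $\bD$
such that every morphism $\Cl\Sigma\to\bD$ identifies all twins of rank at most
$k$. These classes are defined by identities, so they form a decreasing
sequence of pseudovarieties.

\begin{lemma}
The algebra $\bB_k$ belongs to $\mathbb A_k$.
\end{lemma}
\begin{proof}
A morphism into $\bB_k$ substitutes terms $s_a,s_b$ of rank two for the letters,
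and returns the class of the result. Apply it to twins of rank at most $k$. If
$s_a$ or $s_b$ has kind at most~3, then by the case analysis above, the kind of
both results is the smaller of the kinds of $s_a$ and $s_b$. Otherwise each of
$s_a,s_b$ is equivalent to a single letter, and we may replace it by that
letter. If the two letters are the same, then the results are equal. If they
differ, then each result has two $b$'s among fewer than $k$ inner nodes, and so
both have kind~3.
\end{proof}

\begin{lemma}
A morphism that identifies all twins does not recognise $L$.
\end{lemma}
\begin{proof}
Take a sparse tree. For some $d\ge3$, its first $d$ levels contain two $a$'s and
two $b$'s. Cut off these levels as one piece, and continue in the same way in
each remaining subtree. This presents the tree as a flattening of finite
pieces. Replace each piece by its twin that has $b$ in the two children of the
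root and $a$ in all other inner nodes. The value under the morphism does not
change. Every subtree of the new tree contains a whole piece, and thus two
$b$'s at equal depth, so it is not sparse. The old tree is in $L$ and the new
one is not.
\end{proof}

The two lemmas show that $L$ is recognised by every $\mathbb A_k$ and not by
their intersection. The target of a syntactic morphism would be an image of
every $\bB_k$, and would therefore lie in this intersection. This proves
Theorem~\ref{thm:trees}.

\section{Future work}

Two questions are left open.
\begin{itemize}
\item The monad of Lemma~\ref{lem:counter} is not claimed to be enriched, while
the one in Example~\ref{ex:posets} has monotone operations. We do not know if
the characterisation stays the same, in a monoidal closed category, when only
strong monads are considered.
\item The language in Theorem~\ref{thm:trees} is not regular, since it is
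nonempty and contains no regular tree. Consider a class of recognisable tree
languages that contains the regular ones and is closed under the operations of
monadic second-order logic. If all its members have syntactic morphisms, must
they all be regular?
\end{itemize}

\begin{thebibliography}{UACM17}

\bibitem[AHS90]{AHS90}
J.~Ad\'amek, H.~Herrlich, and G.~Strecker.
\newblock {\em Abstract and Concrete Categories}. Wiley, 1990.

\bibitem[BCS26]{BCS26}
H.~Beohar, M.~Cruchten, and G.~Struth.
\newblock Languages and recognition in a category with factorisation.
\newblock arXiv:2609.04346, 2026.

\bibitem[BK19]{BK19}
M.~Boja\'nczyk and B.~Klin.
\newblock A non-regular language of infinite trees that is recognizable by a
sort-wise finite algebra.
\newblock {\em Logical Methods in Computer Science}, 15(4), 2019.

\bibitem[Blu20]{Blu20}
A.~Blumensath.
\newblock Regular tree algebras.
\newblock {\em Logical Methods in Computer Science}, 16(1), 2020.

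\bibitem[Blu21]{Blu21}
A.~Blumensath.
\newblock Algebraic language theory for Eilenberg--Moore algebras.
\newblock {\em Logical Methods in Computer Science}, 17(2), 2021.

\bibitem[Boj15]{Boj15}
M.~Boja\'nczyk.
\newblock Recognisable languages over monads.
\newblock arXiv:1502.04898, 2015.

\bibitem[Boj20]{Boj20}
M.~Boja\'nczyk.
\newblock Languages recognised by finite semigroups, and their generalisations
to objects such as trees and graphs, with an emphasis on definability in
monadic second-order logic.
\newblock arXiv:2008.11635, 2020.

\bibitem[Kel91]{Kel91}
G.~M. Kelly.
\newblock A note on relations relative to a factorization system.
\newblock In {\em Category Theory (Como, 1990)}, Lecture Notes in Mathematics
1488, pages 249--261. Springer, 1991.

\bibitem[Mac98]{Mac98}
S.~Mac~Lane.
\newblock {\em Categories for the Working Mathematician}, second edition.
Springer, 1998.

\bibitem[Par71]{Par71}
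R.~Par\'e.
\newblock On absolute colimits.
\newblock {\em Journal of Algebra}, 19:80--95, 1971.

\bibitem[UACM17]{UACM17}
H.~Urbat, J.~Ad\'amek, L.-T. Chen, and S.~Milius.
\newblock Eilenberg theorems for free.
\newblock In {\em MFCS}, 2017. arXiv:1602.05831.

\end{thebibliography}
\end{document}
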